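\documentclass[a4paper]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\A}{\mathbb{A}}
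\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Xb}{\overline{X}}

\begin{document}

\title[The Picard Group of Simply Connected Singular Varieties]{The Picard Group of Simply Connected Singular Varieties and Stratified Bundles of Finite Irregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Picard group of a seminormal variety over an algebraically closed field is finitely generated exactly when its $\ell$-primary torsion is finite, for instance when the variety is simply connected. In characteristic $p>0$ we determine which morphisms of schemes of finite type induce a bijection on stratified line bundles. For schemes defined over $\Fb$ we pass to arbitrary rank: such a scheme is simply connected if and only if it carries no nontrivial stratified bundle on which differential operators of order $m$ have poles of order $O(m)$. This fails with $O(m^{1+\varepsilon})$ in place of $O(m)$.
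\end{abstract}

\maketitle

\section{Introduction}
Fix an algebraically closed field $k$ of characteristic $p\geq 0$ and a prime $\ell\neq p$, and let $X$ be a simply connected $k$-scheme of finite type. If $X$ is proper and seminormal, then $\Pic X$ is finitely generated. Indeed, $\Pic^{0,\red}_{X/k}$ is then semi-abelian \cite{Ge}, so it vanishes for lack of $\ell$-torsion, and only the N\'eron-Severi group remains. Some condition on the singularities is needed, as the cuspidal cubic is simply connected with Picard group $\Z\oplus k$. Without properness, Kindler \cite[Thm.~1.1]{K1} proved finite generation for regular separated $X$, assuming only that the maximal abelian pro-$\ell$ quotient $\pi_1(X)^{\ab,(\ell)}$ is trivial.

Our first result, proven in Section \ref{sec:pic}, contains both statements and turns them into a criterion. We write $\Pic(X)\{\ell\}$ for the $\ell$-primary torsion subgroup.

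\begin{theorem}\label{thm:pic}
Let $X$ be a $k$-scheme of finite type, not necessarily separated.
\begin{enumerate}
\item If $X$ is seminormal, then $\Pic X$ is finitely generated if and only if $\Pic(X)\{\ell\}$ is finite. For connected $X$ this is equivalent to
\[\rank_{\Z_\ell}\pi_1(X)^{\ab,(\ell)}=\rank_{\Z}\cO(X)^\times/k^\times .\]
\item If $p>0$ and $X$ is arbitrary, then $\Pic(X)\{\ell\}$ is finite if and only if $\Pic X$ is the direct sum of a finitely generated group and a group killed by a power of $p$. In particular, $\Pic X$ is finitely generated if and only if its torsion subgroup is finite.
\end{enumerate}
The group $\Pic(X)\{\ell\}$ is finite whenever $X$ is connected and $\pi_1(X)^{\ab,(\ell)}$ is finite.
\end{theorem}

For normal varieties this can also be extracted from the classical theory of the Picard variety of Weil divisors; for related finiteness results see \cite{GJRW}. Like \cite{K1}, we use alterations and the simplicial Picard variety of \cite{BVS} and \cite{Ra}. The additional point in characteristic $p$ is that alterations do not distinguish a scheme from a universally homeomorphic one, so the $p$-torsion needs a separate argument.

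Now let $p>0$. Kindler deduced from his theorem that a regular variety with $\pi_1^{\ab,(p')}=1$ has no nontrivial stratified line bundles \cite[Thm.~1.2]{K1}. In Section \ref{sec:line} we prove the relative form of this statement, with no condition on the schemes.

\begin{theorem}\label{thm:line}
Let $p>0$, and let $f:Y\to X$ be a morphism of connected $k$-schemes of finite type. Then $f^*$ is bijective on isomorphism classes of stratified line bundles if and only if $\pi_1(Y)^{\ab,(p')}\to\pi_1(X)^{\ab,(p')}$ is an isomorphism.
\end{theorem}

This settles the rank one case of \cite[Conj.~1.3]{K2}. It was proven in \cite[Thm.~1.5]{K2} for smooth varieties, assuming that $f$ extends to normal crossings compactifications and that the cokernel of $\cO(X)^\times\to\cO(Y)^\times$ is a $p$-group.

In Section \ref{sec:higher} we remove the restriction on the rank. We say that a stratified bundle has \emph{finite irregularity} if differential operators of order $m$ act on it with poles of order $O(m)$ along each divisor at infinity (Definition \ref{def:irr}). In characteristic $0$ every connection satisfies such an estimate. In characteristic $p$ it holds for all stratified line bundles, for all regular singular stratified bundles, and for those coming from finite \'etale coverings, however wildly ramified.

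\begin{theorem}\label{thm:higher}
Let $p>0$, and let $X$ be a connected $k$-scheme of finite type which is defined over $\Fb$. For each $r\geq1$ the following are equivalent.
\begin{enumerate}
\item Every continuous homomorphism $\pi_1(X)\to\GL_r(\Fb)$ is trivial.
\item Every stratified bundle of rank $r$ and finite irregularity on $X$ is trivial.
\end{enumerate}
In particular, if $X$ is simply connected, then a stratified bundle on $X$ is trivial if and only if it has finite irregularity.
\end{theorem}

Gieseker's conjecture that simple connectedness forces all stratified bundles to be trivial was proven by Esnault and Mehta \cite{EM} for smooth projective varieties, and by Langer and Zhang \cite{LZ} for normal proper ones. Esnault and Srinivas \cite{ES} proved it for smooth varieties over $\Fb$ having a normal projective compactification with boundary of codimension $\geq2$. In that case the irregularity is automatically finite (Remark \ref{rem:one}), so Theorem \ref{thm:higher} contains their result. It also allows boundary divisors, irregular singularities along them, and arbitrary singularities of $X$. The use of Hrushovski's theorem to produce coverings is taken from \cite{EM}. What is new is the boundedness statement, Proposition \ref{prop:bounded}, which lets us dispense with stability and moduli spaces. For $r\geq 2$ we have not been able to remove the hypothesis that $X$ is defined over $\Fb$. The bundle need not be defined over $\Fb$.

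Finally, in Section \ref{sec:example} we show that the linear growth in Theorem \ref{thm:higher} cannot be relaxed to $O(m^{1+\varepsilon})$ for any $\varepsilon>0$. The examples are singular surfaces.

\section{Simplicial Picard Groups}\label{sec:simp}
Our reference for simplicial schemes is \cite{De}. Throughout, $X$ is a $k$-scheme of finite type.

\begin{definition}\label{def:res}
A \emph{resolution} of $X$ consists of an augmented simplicial scheme $X_\bullet\to X$ and an open immersion of simplicial $k$-schemes $X_\bullet\subset\Xb_\bullet$, such that:
\begin{enumerate}
\item each $\Xb_n$ is smooth and projective, and $X_n$ is the complement of a divisor;
\item $X_0=\coprod Z_i'$, where the $Z_i$ form a finite affine open covering of $X$, and $Z_i'\to Z_i$ is a disjoint union of alterations of the irreducible components of $Z_i$;
\item the maps $X_{n+1}\to(\cosk_nX_\bullet)_{n+1}$, $n\geq0$, are proper and surjective, the coskeleta being taken over $X$.
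\end{enumerate}
\end{definition}

Resolutions exist by the inductive construction of \cite[6.2]{De}, with \cite[Thm.~4.1]{dJ} replacing resolution of singularities. Separatedness of $X$ plays no role, since $X_0\times_XX_0$ and the higher coskeleta are subschemes of products of the $X_n$ over $k$. Given $f:Y\to X$, the same construction yields a resolution of $Y$ with a morphism $(Y_\bullet,\overline Y_\bullet)\to(X_\bullet,\Xb_\bullet)$ over $f$.

By a vector bundle on $X_\bullet$ we mean a vector bundle $V$ on $X_0$ with a descent datum, that is, an isomorphism $\alpha:\delta_0^*V\to\delta_1^*V$ on $X_1$ satisfying the cocycle condition on $X_2$. The line bundles form the group $\Pic X_\bullet=\mathbb H^1(X_\bullet,\mathbb G_m)$. Finite locally constant sheaves descend from $X_\bullet$ to $X$ by \cite[IX, 4.12]{SGA1}, and cohomological descent \cite[5.3.5]{De} gives
\begin{equation}\label{eq:descent}
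H^i(X,\Z/n)\cong\mathbb H^i(X_\bullet,\Z/n)\qquad\text{for all } i \text{ and all } n\geq 1.
\end{equation}

\begin{theorem}[{\cite[Thm.~3.2, Cor.~3.5]{Ra}, \cite[Prop.~2.3]{K1}}]\label{thm:ram}
The Picard functor of $\Xb_\bullet$ is representable. Its reduced neutral component $G$ is a semi-abelian variety, and $\Pic(\Xb_\bullet)/G(k)$ is finitely generated.
\end{theorem}

Let $\Div_n$ be the finitely generated free group of divisors on $\Xb_n$ supported outside $X_n$. For connected $X$ we put $M:=H^0(X_\bullet,\cO^\times)/k^\times$, and we define $R$ and $Q$ by the exact sequence
\begin{equation}\label{eq:RQ}
0\to R\to G(k)\to\Pic X_\bullet\to Q\to0.
\end{equation}

\begin{proposition}\label{prop:structure}
The group $M$ is a subgroup of $\Div_0$, the group $R$ is a subquotient of $\Div_0$, and $Q$ is finitely generated.
\end{proposition}
\begin{proof}
Each component of $\Xb_1$ meets $X_1$, so $\delta:=\delta_0^*-\delta_1^*:\Div_0\to\Div_1$ is defined. By Theorem \ref{thm:ram} it suffices to construct an exact sequence
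\[0\to M\to\ker\delta\to\Pic\Xb_\bullet\to\Pic X_\bullet\to\coker\delta .\]
The first map takes a unit to its divisor. A unit with trivial divisor is locally constant, hence constant by \eqref{eq:descent} in degree $0$. The second map takes $D$ to $\cO(D)$ with its obvious descent datum. If a line bundle on $\Xb_\bullet$ is trivialized over $X_\bullet$ by a section $s$, then the divisor of $s$ lies in $\ker\delta$ and defines this bundle. This gives exactness at the first three terms.

Given $(L,\alpha)$ on $X_\bullet$, extend $L$ to a line bundle $\overline L$ on $\Xb_0$. The divisor of $\alpha$ then lies in $\Div_1$, and changing $\overline L$ changes it by an arbitrary element of $\delta(\Div_0)$. This defines the last map. If the divisor is zero, then $\alpha$ extends to an isomorphism on $\Xb_1$, which satisfies the cocycle condition because $X_2$ is dense in $\Xb_2$.
\end{proof}

\section{The Picard Group of Singular Varieties}\label{sec:pic}
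Recall that a reduced scheme $X$ is \emph{seminormal} if every finite bijective morphism from a reduced scheme to an open subscheme of $X$ which induces isomorphisms on all residue fields is an isomorphism.

\begin{lemma}\label{lem:kernel}
If $p>0$, the kernel of $\Pic X\to\Pic X_\bullet$ is killed by a power of $p$. If $p=0$ and $X$ is seminormal, it is trivial.
\end{lemma}
\begin{proof}
Let $\pi_i:Z_i'\to Z_i$ be as in Definition \ref{def:res}, and let $\mathcal A_i\subset\pi_{i*}\cO_{Z_i'}$ be the coherent subalgebra of functions whose two pullbacks to $(Z_i'\times_{Z_i}Z_i')_{\red}$ agree. The map $Z_i'\to\Spec\mathcal A_i$ is proper and dominant, hence surjective. Thus $\Spec\mathcal A_i\to Z_i$ is finite and bijective on $k$-points, so it is a universal homeomorphism.

Let $L\in\Pic X$ be trivialized on $X_\bullet$ by $s$. Then $s$ defines generators of the sheaves $L\otimes\mathcal A_i$, whose values at $k$-points agree on overlaps. If $p=0$ and $X$ is seminormal, then $\mathcal A_i=\cO_{Z_i}$, and these generators trivialize $L$. If $p>0$, choose a power $q$ of $p$ such that the $q$-th power map sends each $\mathcal A_i$ into the image of $\cO_{Z_i}$ and kills the nilradical of $\cO_X$. Then $s^q$ comes locally from generators of $L^q$, which are unique up to nilpotent sections. Their $q$-th powers glue to a trivialization of $L^{q^2}$.
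\end{proof}

\begin{lemma}\label{lem:ptorsion}
If $p>0$ and $X$ is seminormal, then $\Pic(X)[p]$ is finite.
\end{lemma}
\begin{proof}
For a reduced scheme $S$ let $\nu(S):=H^0(S,\cO^\times/\cO^{\times p})$, in the Zariski topology. The $p$-th power map on $\cO_X^\times$ is injective, so $\nu(X)$ surjects onto $\Pic(X)[p]$.

Partition $X$ into finitely many smooth, connected, affine, locally closed subschemes $S_j$. We claim that $\nu(X)\to\prod\nu(S_j)$ is injective. An element of the kernel is locally represented by a unit $g$ which is a $p$-th power in every residue field. The reduction of $\Spec\cO[T]/(T^p-g)$ is then finite and bijective over the base, with the same residue fields. By seminormality it is isomorphic to the base, so $g$ is a $p$-th power.

It remains to treat $S=S_j$. The map $\dlog$ embeds $\nu(S)$ into the space of regular $1$-forms on $S$ having at most simple poles along the boundary divisors of a normal projective compactification. This space is finite dimensional. The image is fixed by the Cartier operator, and $\F_p$-independent fixed vectors of a $p^{-1}$-linear operator are $k$-independent. Hence $\nu(S)$ is finite.
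\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pic}]
We may assume that $X$ is connected. By the Kummer sequence and \eqref{eq:descent}, the group $H^1(X,\mu_{\ell^n})$ surjects compatibly onto $\Pic(X)[\ell^n]$ and onto $\Pic(X_\bullet)[\ell^n]$. This proves the last sentence of the theorem, and it shows that $\Pic(X)\{\ell\}\to\Pic(X_\bullet)\{\ell\}$ is surjective.

Suppose that $\Pic(X)\{\ell\}$ is finite. Since $R$ is finitely generated, \eqref{eq:RQ} shows that $G(k)\{\ell\}$ is finite. As $G$ is semi-abelian, $G=0$, and so $\Pic X_\bullet=Q$ is finitely generated. If $X$ is seminormal, the kernel of $\Pic X\to\Pic X_\bullet$ is finite by Lemmas \ref{lem:kernel} and \ref{lem:ptorsion}, so $\Pic X$ is finitely generated. If $p>0$ and $X$ is arbitrary, Lemma \ref{lem:kernel} shows that $\Pic X$ is free of finite rank modulo torsion, that its prime-to-$p$ torsion is finite, and that its $p$-primary torsion has finite exponent. This gives the decomposition in (2). The converse implications are clear.

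Finally, if $X$ is reduced, then $\cO(X)^\times/k^\times\subset M$ is free of finite rank, and we have the exact sequence
\[0\to(\cO(X)^\times/k^\times)\otimes\Z_\ell\to H^1(X,\Z_\ell(1))\to T_\ell\Pic X\to0 .\]
As $\Pic(X)[\ell]$ is finite, $\Pic(X)\{\ell\}$ is finite exactly when the free module $T_\ell\Pic X$ vanishes. This is the equality of ranks in (1).
\end{proof}

\section{Stratified Line Bundles}\label{sec:line}
From now on $p>0$, and $F$ denotes the absolute Frobenius.

\begin{definition}
A \emph{stratified bundle} on $X$ is a sequence $E=(E_n,\sigma_n)_{n\geq0}$ of vector bundles and isomorphisms $\sigma_n:F^*E_{n+1}\to E_n$. A \emph{horizontal morphism} is a sequence of morphisms compatible with the $\sigma_n$. We call $E$ \emph{trivial} if it is isomorphic to $(\cO^r,\mathrm{id})_n$. The group of stratified line bundles is denoted by $\Pic^{\str}X$.
\end{definition}

For smooth $X$ these are the $\cO_X$-coherent $\cD_{X/k}$-modules, by Katz's theorem \cite[Thm.~1.3]{Gi}. Singular schemes are accessible through the following result.

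\begin{theorem}[{Bhatt, see \cite[\S2.2]{LZ}}]\label{thm:bhatt}
Stratified bundles satisfy descent for $h$-coverings of noetherian $\F_p$-schemes. In particular, stratified bundles on $X$ are equivalent to stratified bundles on a resolution $X_\bullet$.
\end{theorem}

Below, $\varprojlim$ and $\varprojlim^1$ of an abelian group are taken along multiplication by $p$. Put $P:=G(k)/R\subset\Pic X_\bullet$.

\begin{lemma}\label{lem:picstr}
Let $X$ be connected. The torsion subgroup of $\Pic^{\str}X$ is the group of continuous characters $\pi_1(X)\to k^\times$. Moreover, $\Pic^{\str}X$ has a subgroup $\Pi$ of finite index which is an extension of divisible groups
\[0\to{\varprojlim}^1M\to\Pi\to\varprojlim P\to0,\]
functorially in the resolution.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:bhatt} we may work on $X_\bullet$. The $p$-th power map is pullback by $F$, which is inverted by shifting the sequence, so there is no $p$-torsion. Let $n$ be prime to $p$. A stratified line bundle with a trivialization of its $n$-th power is a sequence of $\mu_n$-torsors, each the $p$-th power of the next, and this amounts to a single $\mu_n$-torsor. The trivialization is unique up to $\varprojlim H^0(X_\bullet,\cO^\times)=k^\times$, which is divisible. Hence the $n$-torsion is $H^1(X,\mu_n)$.

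Forgetting the $\sigma_n$ gives a surjection $\Pic^{\str}X\to\varprojlim\Pic X_\bullet$. Its kernel is
\[{\varprojlim}^1H^0(X_\bullet,\cO^\times)={\varprojlim}^1M=M\otimes(\Z_p/\Z),\]
which is divisible; compare \cite[\S3]{K2}. Let $\Pi$ be the preimage of $\varprojlim P$. It has finite index because $\varprojlim Q$ is finite. The group $\varprojlim P$ is clearly $p$-divisible. It is $n$-divisible for $n$ prime to $p$, because $P$ is divisible and $\varprojlim^1P[n]=0$.
\end{proof}

\begin{lemma}\label{lem:isogeny}
Let $f:Y\to X$ be a morphism of connected schemes of finite type, with compatible resolutions. If $f^*$ is bijective on $H^1(-,\Q_\ell)$, then $M_X\to M_Y$ and $P_X\to P_Y$ have finite kernel and cokernel.
\end{lemma}
\begin{proof}
Write $V_\ell$ for the rational Tate module. The Kummer sequence on $X_\bullet$, together with \eqref{eq:descent} and \eqref{eq:RQ}, gives exact sequences
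\begin{gather*}
0\to M\otimes\Q_\ell\to H^1(X,\Q_\ell(1))\to V_\ell P\to0,\\
0\to V_\ell G\to V_\ell P\to R\otimes\Q_\ell\to0,
\end{gather*}
and likewise for $Y$. They only involve the terms of degree $\leq2$ of the resolutions. Choose a finitely generated field $k_1\subset k$ over which these terms, their boundary components, the varieties $G_X$ and $G_Y$, and all the morphisms are defined. Automorphisms of $k$ over $k_1$ act on the sequences and commute with $f^*$. They act trivially on $M$ and $R$, by Proposition \ref{prop:structure}.

Let $\gamma$ be such an automorphism extending a Frobenius element at a place of good reduction of $G_X\times G_Y$. By Weil's theorem, $\gamma$ has no eigenvalue $1$ on $V_\ell G_X$ or $V_\ell G_Y$. Decompose all terms into the generalized $1$-eigenspace of $\gamma$ and its complement. The complements give $V_\ell G_X\cong V_\ell G_Y$. So $G_X\to G_Y$ is an isogeny, and $R_X\to R_Y$ has finite kernel. The generalized $1$-eigenspace of $H^1$ is an extension of $R\otimes\Q_\ell$ by $M\otimes\Q_\ell$. As $f^*$ is bijective on this extension and injective on its quotient, it is bijective on both ends. Thus the maps on $M$, $R$ and $G(k)$ have finite kernel and cokernel, and so does the map on $P$.
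\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
By Lemma \ref{lem:picstr} and Pontryagin duality, $f$ induces an isomorphism on $\pi_1^{\ab,(p')}$ exactly when $f^*$ is bijective on the torsion of $\Pic^{\str}$. This proves the necessity.

Assume that this condition holds. By Lemma \ref{lem:isogeny}, the maps on $M$ and $P$ are invertible up to multiplication by a nonzero integer, and the same follows for $\varprojlim^1M$ and $\varprojlim P$. These groups are divisible, so $\Pi_X\to\Pi_Y$ is surjective with torsion kernel. Hence the kernel of $f^*$ on $\Pic^{\str}X$ is torsion, and therefore zero. The divisible subgroup $\Pi_Y$ has a finite complement in $\Pic^{\str}Y$. Both lie in the image, so $f^*$ is surjective.
\end{proof}

\section{Stratified Bundles of Finite Irregularity}\label{sec:higher}
Let $K$ be a function field of transcendence degree $d$ over $k$. A \emph{divisorial valuation} $v$ of $K$ is the order of vanishing along a prime divisor on a smooth model of $K$. We write $\cO_v$ for its ring, $t$ for a uniformizer, and $\cD_v^{\leq m}$ for the differential operators of order $\leq m$ of $\cO_v$ over $k$. A \emph{lattice} in a finite dimensional $K$-vector space is the $\cO_v$-span of a basis.

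Put $\cD_v^{(n)}:=\End_{\cO_v^{p^n}}(\cO_v)$. In local coordinates this ring has as a basis the divided power derivatives $\partial_1^{[b_1]}\cdots\partial_d^{[b_d]}$ with all $b_i<p^n$, so
\begin{equation}\label{eq:levels}
\cD_v^{\leq p^n-1}\subset\cD_v^{(n)}\subset\cD_v^{\leq dp^n}.
\end{equation}
If $E$ is a stratified bundle on $\Spec K$, then $\cD_v^{(n)}$ acts on $E_0=K\otimes_{F^n,K}E_n$ through the first factor. This is the usual action of differential operators.

\begin{definition}\label{def:irr}
We say that $E$ has \emph{finite irregularity at $v$} if there are a lattice $\Lambda\subset E_0$ and an integer $c$ such that
\[\cD_v^{\leq m}\Lambda\subset t^{-cm}\Lambda\qquad\text{for all }m\geq0.\]
A stratified bundle on $X$ has \emph{finite irregularity} if this holds at every divisorial valuation of the function field of every irreducible component of $X$.
\end{definition}

If $E$ is regular singular at $v$, then some lattice is stable under logarithmic differential operators, and we can take $c=1$.

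\begin{lemma}\label{lem:lattices}
The bundle $E$ has finite irregularity at $v$ if and only if there are lattices $\Lambda_n\subset E_n$ and an integer $c$ with
\begin{equation}\label{eq:lattices}
t^{cp^n}\Lambda_0\subset F^{n*}\Lambda_n\subset t^{-cp^n}\Lambda_0\qquad\text{for all }n.
\end{equation}
\end{lemma}
\begin{proof}
As $\cO_v$ is free over $\cO_v^{p^n}$, Morita equivalence shows that the $\cD_v^{(n)}$-stable lattices in $E_0$ are exactly those of the form $F^{n*}\Lambda_n$. Given $\Lambda$, define $\Lambda_n$ by $F^{n*}\Lambda_n=\cD_v^{(n)}\Lambda$ and use \eqref{eq:levels}. Conversely, $t^{p^n}$ commutes with $\cD_v^{(n)}$, so \eqref{eq:lattices} gives $\cD_v^{(n)}\Lambda_0\subset t^{-2cp^n}\Lambda_0$. Now apply \eqref{eq:levels} with $m<p^n\leq pm$.
\end{proof}

Thus the condition does not depend on the lattice, and it is preserved by duals and by finite extensions of $K$. It always holds in rank one. It also holds if, for some choice of lattices, the pole orders of all $\sigma_n^{\pm1}$ are bounded, since $1+p+\dots+p^{n-1}<p^n$. This applies in particular to periodic sequences $(E_n,\sigma_n)$.

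To pass from this local condition to a global one, we describe bundles by matrices. Let $U$ be a smooth quasi-projective $k$-scheme and $A$ a line bundle on $U$. A \emph{presentation} of a vector bundle $V$ is a pair of maps
\[(A^{-1})^{\oplus N}\xrightarrow{\ u\ }V\xrightarrow{\ u'\ }A^{\oplus N},\]
with $u$ surjective and $u'$ the inclusion of a subbundle. The \emph{matrix} of $V$ is $u'u$; it has constant rank, and its image is $V$. The \emph{matrix} of a homomorphism $\phi:V_1\to V_2$ of presented bundles is $u_2'\phi u_1$, and it determines $\phi$. Presentations pull back along arbitrary morphisms, in particular along $F$.

\begin{definition}
A \emph{bound} $\beta$ on $U$ consists of $A$, $N$ and finite dimensional subspaces $B\subset H^0(U,A^2)$ and $B'\subset H^0(U,A^{p+1})$. A stratified bundle $E$, with presentations of the $E_n$ for $n\gg0$, \emph{has bound $\beta$} if for $n\gg0$ the matrix of $E_n$ has entries in $B$, and the matrices of $\sigma_n$ and $\sigma_n^{-1}$ have entries in $B'$.
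\end{definition}

The next proof combines Frobenius direct images with Castelnuovo-Mumford regularity, a device familiar from work on Fujita's conjecture \cite{Ke}. The lattices that occur are Frobenius roots as in \cite{BMS}.

\begin{proposition}\label{prop:bounded}
Let $Y$ be a smooth quasi-projective open subscheme of a normal proper variety, with complement of codimension $\geq2$. Let $D\subset Y$ be a reduced divisor, and let $E$ be a stratified bundle on $U:=Y\setminus D$ with finite irregularity at the components of $D$. Then $E$ has a bound. One can take $A=\omega_Y\otimes H^{d+1}$, where $d=\dim Y$ and $H$ is very ample.
\end{proposition}
\begin{proof}
Let $j:U\to Y$ be the inclusion, and let $\overline E_0\subset j_*E_0$ be a coherent extension of $E_0$. The trace $F^n_*\omega\to\omega$ of Frobenius and the projection formula give a surjection $F^n_*(E_0\otimes\omega)\to E_n\otimes\omega$ on $U$. Define a coherent extension $\overline E_n\subset j_*E_n$ by requiring $\overline E_n\otimes\omega$ to be the image of $F^n_*(\overline E_0\otimes\omega)$.

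Let $\overline Y$ be the closure of $Y$ in a projective embedding given by $H$, and let $\mathcal G$ be a coherent extension of $\overline E_0\otimes\omega$ to $\overline Y$. For $n\gg0$ and $1\leq i\leq d$, Serre vanishing gives
\[H^i(\overline Y,F^n_*\mathcal G\otimes H^{d+1-i})=H^i(\overline Y,\mathcal G\otimes H^{p^n(d+1-i)})=0.\]
So $F^n_*\mathcal G\otimes H^{d+1}$ is $0$-regular, and hence globally generated. Therefore $\overline E_n\otimes A$ is globally generated for $n\gg0$. Starting from $\overline E_0^\vee$, we get in the same way extensions $\overline E_n'$ of $E_n^\vee$ with $\overline E_n'\otimes A$ globally generated.

Let $v$ be the valuation of a component of $D$, and let $\Lambda_n$ and $\Lambda_n'$ be the stalks of $\overline E_n$ and $\overline E_n'$ at $v$. After trivializing $\omega$, the trace generates $\Hom_{\cO_v}(F^n_*\cO_v,\cO_v)$ as an $F^n_*\cO_v$-module. So $\Lambda_n$ is spanned by the coefficients of the elements of $\Lambda_0$ with respect to a basis of $F^n_*\cO_v$. In other words, $\Lambda_n$ is the smallest lattice with $\Lambda_0\subset F^{n*}\Lambda_n$. By Lemma \ref{lem:lattices}, applied to $E$ and its dual, there is thus an integer $c$ with
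\[F^{n*}\Lambda_n\subset t^{-cp^n}\Lambda_0,\qquad F^{n*}\Lambda'_n\subset t^{-cp^n}\Lambda_0^\vee\]
for all $n$ and all components of $D$. Pairing these inclusions gives
\begin{equation}\label{eq:pairing}
\langle\Lambda_n',\Lambda_n\rangle\subset t^{-2c}\cO_v,\qquad
\langle\Lambda_n',F^*\Lambda_{n+1}\rangle+\langle F^*\Lambda_{n+1}',\Lambda_n\rangle\subset t^{-(p+1)c}\cO_v .
\end{equation}

The spaces $B:=H^0(Y,A^2(2cD))$ and $B':=H^0(Y,A^{p+1}((p+1)cD))$ are finite dimensional by the assumption on $Y$. Let $r$ be the rank of $E$. Pairing with $r$ generically independent sections of $\overline E_n'\otimes A$ embeds $H^0(Y,\overline E_n\otimes A)$ into $B^r$, and the same holds with the roles reversed. So $N:=r\dim B$ sections suffice to generate each of the two sheaves. These sections define $u$ and the transpose of $u'$. By \eqref{eq:pairing}, the resulting matrices have entries in $B$ and $B'$.
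\end{proof}

\begin{lemma}\label{lem:horizontal}
Let $U$ be smooth and quasi-projective.
\begin{enumerate}
\item A stratified bundle on $U$ which has a bound has finite irregularity.
\item Given bounds $\beta_1,\beta_2$ on $U$, there is a finite dimensional subspace of $H^0(U,A_1\otimes A_2)$ with the following property. If $(\phi_n)$ is a horizontal morphism from a bundle with bound $\beta_1$ to a bundle with bound $\beta_2$, then the matrix of $\phi_n$ has entries in this subspace for $n\gg0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $U$ is connected. Fix rational trivializations of the line bundles and a divisorial valuation $v$ of $k(U)$. All constants below depend only on these choices and on the bounds.

A presentation of $E_n$ defines two lattices, $\Lambda_n:=u(\cO_v^N)$ and $\Lambda_n^+:=u'^{-1}(\cO_v^N)$. Their relative elementary divisors are the nonzero elementary divisors of the matrix of $E_n$. The minors of this matrix lie in fixed finite dimensional $k$-vector spaces, on which $v$ takes only finitely many values. Hence $t^c\Lambda_n\subset\Lambda_n^+\subset t^{-c}\Lambda_n$ for a constant $c$. So the pole order of a homomorphism with respect to the lattices $\Lambda_n$, or their pullbacks by $F$, differs from the pole order of its matrix by a bounded amount. In particular the pole orders of the $\sigma_n^{\pm1}$ are bounded, which proves (1).

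For (2), let $\mu_n$ be the pole order of $\phi_n$ with respect to these lattices. The map $F^*\phi_{n+1}$ has pole order $p\mu_{n+1}$, and it is the composite of $\phi_n$ with a transition map and the inverse of a transition map. Thus $p\mu_{n+1}\leq\mu_n+c'$ for a constant $c'\geq0$, and so $\mu_n\leq c'+1$ for $n\gg0$. Apply this to the finitely many boundary divisors of a normal projective compactification of $U$. Sections with bounded poles along these divisors form a finite dimensional space.
\end{proof}

\begin{remark}\label{rem:one}
Let $X$ be a normal variety with a normal compactification $\Xb$. By Chow's lemma, $\Xb$ contains an open set $Y$ as in Proposition \ref{prop:bounded} for which $Y\setminus X$ is a divisor, possibly empty. By Lemma \ref{lem:horizontal}(1), finite irregularity therefore only has to be checked at the codimension one points of $\Xb$ outside $X$. If there are none, as in \cite{ES}, it is automatic.
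\end{remark}

The arithmetic input is the following theorem.

\begin{theorem}[{Hrushovski \cite{Hr}, see \cite[Thm.~0.1]{Va}}]\label{thm:hru}
Let $Z$ and $C$ be irreducible varieties over $\Fb$, with $Z$ defined over $\F_{q_0}$, and let $c_1,c_2:C\to Z$ be dominant morphisms. For every sufficiently large power $q$ of $q_0$ there is $y\in C(\Fb)$ with $c_2(y)=\mathrm{Fr}_q(c_1(y))$.
\end{theorem}

We combine it with a density argument of the kind used in \cite{BGT}.

\begin{lemma}\label{lem:closing}
Let $W$ be an affine space over $\Fb$ and $\Gamma\subset W\times W$ a constructible set. If there is a sequence $(x_n)_{n\geq0}$ in $W(k)$ with $(x_n,x_{n+1})\in\Gamma$ for all $n$, then there is a periodic sequence in $W(\Fb)$ with the same property.
\end{lemma}
\begin{proof}
Call a set of natural numbers \emph{large} if it has positive upper density. All closed sets in this proof are defined over $\Fb$. Let $Z\subset W$ be closed and minimal such that $I:=\{n: x_n\in Z\}$ is large. Then $Z$ is irreducible. For some $m\geq1$ the set $I\cap(I-m)$ is large, since otherwise a union of sufficiently many translates of $I$ would have upper density greater than $1$.

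Let $C\subset Z\times W^{m-1}\times Z$ be closed and minimal such that $(x_n,\dots,x_{n+m})\in C$ for a large set of $n$. Then $C$ is irreducible, and these tuples are dense in it. Both projections $C\to Z$ are dominant, by the minimality of $Z$. As $\Gamma$ is constructible, $C$ has a dense open subset consisting of tuples $(y_0,\dots,y_m)$ with all $(y_i,y_{i+1})\in\Gamma$. Theorem \ref{thm:hru} provides such a tuple over $\Fb$ with $y_m=\mathrm{Fr}_q(y_0)$, where $\Gamma$ and $Z$ are defined over $\F_q$. Continue it by $y_{i+m}:=\mathrm{Fr}_q(y_i)$. The resulting sequence is periodic, because the tuple is defined over a finite field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
The case $r=1$ is Theorem \ref{thm:line} for $X\to\Spec k$, so let $r\geq2$.

Assume (2). A representation $\pi_1(X)\to\GL_r(\F_{p^m})$ defines a vector bundle $V$ with an isomorphism $F^{m*}V\cong V$. This is a periodic stratified bundle, so it has finite irregularity, and it is trivial by assumption. The representation is recovered over $k$ as the action on the horizontal sections over a connected Galois covering which trivializes it. Hence it is trivial.

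Now assume (1). Write $X=X^\circ\otimes_{\Fb}k$. Choose a resolution of $X^\circ$, and let $X_\bullet\subset\Xb_\bullet$ be its base change. Since $\pi_1(X)\to\pi_1(X^\circ)$ is surjective, (1) also holds for $X^\circ$. Let $E$ have rank $r$ and finite irregularity.

We first show that $H^0(X_\bullet,\cO)=k$. As $\Z/p$ embeds into $\GL_r(\Fb)$, we have $H^1(X,\Z/p)=0$. By \eqref{eq:descent} and the Artin-Schreier sequence, $g\mapsto g^p-g$ is surjective on $H^0(X_\bullet,\cO)$. So the order of any pole of such a function on $\Xb_0$ is infinitely $p$-divisible. Thus there are no poles, and the function is constant.

It now suffices to show that $E_n|_{X_\bullet}$ is trivial for infinitely many $n$. Indeed, it is then trivial for all $n$, and the $\sigma_n$ become elements of $\GL_r(k)$. As $k$ is perfect, they can be made the identity one after the other, and $E$ is trivial by Theorem \ref{thm:bhatt}. Suppose therefore that $E_n|_{X_\bullet}$ is nontrivial for all $n\gg0$.

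Each component of $X_0$ is generically finite over a component of $X$, and divisorial valuations restrict to multiples of divisorial valuations under finite field extensions. So $E|_{X_0}$ has finite irregularity. By Proposition \ref{prop:bounded}, applied to the components of $\Xb_0$, it has a bound $\beta=(A,N,B,B')$. Here we choose $A$ over $\Fb$, and we enlarge $B$ and $B'$ so that they are defined over $\Fb$. Lemma \ref{lem:horizontal}(2) gives two more finite dimensional spaces, which we also take to be defined over $\Fb$.
\begin{itemize}
\item The descent datum $\delta_0^*E\to\delta_1^*E$ on $X_1$ is horizontal. So its matrices have entries in a fixed space $B_1$ for $n\gg0$.
\item There is a space $B_0$ such that, for every stratified bundle $V$ on $X_0^\circ$ with bound $\beta$, the matrices of every horizontal morphism $\cO^r\to V$ have entries in $B_0$ for $n\gg0$.
\end{itemize}

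Let $W$ be the affine space of pairs $x=(e,a)$ of $N\times N$ matrices, with entries in $B$ and $B_1$ respectively. Call $x$ \emph{admissible} if $e$ has constant rank $r$ and $a$ is the matrix of a descent datum on the image of $e$. Then $x$ defines a vector bundle $V_x$ on $X_\bullet$. Let $\Gamma$ be the set of pairs $(x,x')$ of admissible points such that
\begin{enumerate}
\item[(a)] there is an isomorphism $\sigma:F^*V_{x'}\to V_x$ on $X_\bullet$ for which the matrices of $\sigma$ and $\sigma^{-1}$ have entries in $B'$;
\item[(b)] there is no isomorphism $\cO^r\to V_x$ on $X_\bullet$ whose matrix has entries in $B_0$.
\end{enumerate}
Since $X_0$, $X_1$ and $X_2$ are reduced, each requirement on a given matrix is a condition of linear algebra on its values at all closed points. The remaining quantifiers range over finite dimensional spaces. So by Chevalley's theorem $\Gamma$ is a constructible set over $\Fb$, whose points over $k$ and over $\Fb$ both have the description just given.

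For $n\gg0$ the $E_n$ define points $x_n\in W(k)$ with $(x_n,x_{n+1})\in\Gamma$. Lemma \ref{lem:closing} gives such a sequence $(y_n)$ over $\Fb$ with some period $m$. Choosing the isomorphisms in (a) periodically, we obtain a stratified bundle $V=(V_{y_n})_n$ on $X^\circ_\bullet$ with bound $\beta$, and an isomorphism $F^{m*}V_{y_0}\cong V_{y_0}$. By \cite[Prop.~4.1.1]{Ka}, the fixed sections of this isomorphism form an \'etale local system $\mathbb V$ of $\F_{p^m}$-vector spaces of rank $r$ on $X^\circ_\bullet$, with $\mathbb V\otimes_{\F_{p^m}}\cO=V_{y_0}$. It descends to $X^\circ$, so it is trivial by (1). A basis of $\mathbb V$ defines a horizontal isomorphism $\cO^r\to V$ on $X_\bullet^\circ$. Its matrices have entries in $B_0$ for $n\gg0$, which contradicts (b).
\end{proof}

\section{An Example of Superlinear Growth}\label{sec:example}
The following construction rests on Mahler's functional equation $\xi(x)=x+\xi(x^b)$ for the series $\xi=\sum_n x^{b^n}$.

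\begin{proposition}\label{prop:example}
For every $\varepsilon>0$ there are a reduced, simply connected $\Fb$-scheme $X$ of finite type and dimension two, and a nontrivial stratified bundle of rank two on $X$, such that at each divisorial valuation the operators of order $m$ have poles of order $O(m^{1+\varepsilon})$.
\end{proposition}
\begin{proof}
Let $k=\Fb$. Choose $q=p^a$ with $\ell\leq q^\varepsilon$, and put $b:=q\ell$. Let $S:=\A^1\times\PP^1$, with coordinate $x$ on $\A^1$. Let $X'$ be obtained by pinching $S$ along the finite map
\[\A^1\times\{0,\infty\}\to\A^1,\qquad(x,0)\mapsto x^b,\quad(x,\infty)\mapsto x.\]
The scheme $X'$ maps to the nodal curve $C:=\PP^1/(0\sim\infty)$, and $x=0$ defines a section $C\subset X'$. Embed $C$ into $\PP^2$ as a cubic, and let $X$ be the union of $X'$ and $\PP^2$ along $C$. These pushouts exist, and vector bundles on them are given by patching, by \cite[Thms.~2.2 and 5.4]{Fe}.

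Let $Z\to X$ be finite \'etale. Its pullback to $S$ is $Z_1\times\PP^1$ for a covering $Z_1$ of $\A^1$, and $Z_1$ is isomorphic to its own pullback by $x\mapsto x^b$. The Swan conductor at infinity of the permutation representation is unchanged by $x\mapsto x^q$, and it is multiplied by $\ell$ under $x\mapsto x^\ell$. So it vanishes. Thus $Z_1$ is tame, and h therefore split. A splitting of $Z$ over $\PP^2$ restricts to $C$ and extends uniquely over $S$. It respects the gluing along the connected line $\A^1$, because it does so at $x=0$. Hence $X$ is simply connected.

A stratified bundle is determined by its terms $E_{an}$ and the isomorphisms $F^{a*}E_{a(n+1)}\to E_{an}$. Write $u(y):=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$. On $S$ take $E_{an}=\cO^2$, with transition matrices $u(x^{\ell^n})$. We have
\[u(-x^{\ell^n})\,u(x^{\ell^n})=1=u(x^{b\ell^n})\,F^{a*}u(-x^{\ell^{n+1}}).\]
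So the matrices $u(-x^{\ell^n})$ define a horizontal isomorphism from $E|_{\A^1\times0}$ to the pullback of $E|_{\A^1\times\infty}$ by $x\mapsto x^b$, and $E$ descends to $X'$. All these matrices are the identity at $x=0$, so $E$ extends trivially over $\PP^2$.

If $E$ were trivial, it would have a horizontal section $(y_n,1)_n$ over $S$, with $y_n\in k[x]$ and $y_n=x^{\ell^n}+y_{n+1}^q$. Then
\[y_0=x+x^b+\dots+x^{b^{n-1}}+y_n^{q^n}\qquad\text{for all }n.\]
As $q^n$ does not divide $b^i$ for $i<n$, the polynomial $y_0$ would have infinitely many terms, which is absurd.

Finally, let $v$ be a divisorial valuation of $k(S)$, and let $\Lambda_{an}=\cO_v^2$. The lattices $F^{an*}\Lambda_{an}$ and $\Lambda_0$ differ by $u(x+x^b+\dots+x^{b^{n-1}})$, which has a pole of order $O(b^n)$. As in the proof of Lemma \ref{lem:lattices}, the operators of order $<q^n$ therefore have poles of order $O(b^n)$. Since $b^n\leq (q^n)^{1+\varepsilon}$, the estimate follows.
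\end{proof}

\end{document}
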